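\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\labelenumi{(\theenumi)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\rad}{\operatorname{rad}}

\title{Weighted Bergman inner products at singular parameters and restriction to subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

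\begin{document}
\maketitle

\begin{abstract}
Let $(G,G_1)$ be a symmetric pair of holomorphic type, with bounded symmetric domains $D_1\subset D\subset\fp^+=\fp_1^+\oplus\fp_2^+$, such that $\fp^+$ and $\fp_2^+$ are simple, of tube type and of equal rank. The symbols of the symmetry breaking operators $\cO_\lambda(D)\to\cO_{\varepsilon_1\lambda}(D_1,\cP_\bk(\fp_2^+))$ are weighted Bergman inner products. Nakahama computed them in rank 3 and for two families of partitions $\bk$, and proved for these that the renormalized operators never vanish. For every rank, every $\bk$ and every $\lambda\in\C$, we determine the image of each term of the composition series under the renormalized operator, the order of the operator in the normal direction, and its factorization identities. We also obtain the branching law of every composition factor of $\cO_\lambda(D)$, and classify the symmetry breaking operators from these factors to irreducible modules.
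\end{abstract}

\tableofcontents

\section{Introduction}

This article studies weighted Bergman inner products at the parameters where they become singular, and the branching laws at those parameters. It builds on Nakahama's papers \cite{N1,N2,N3,N4}, whose notation we keep.

Let $D\simeq G/K$ be a bounded symmetric domain in $\fp^+$, of rank $r$ and root multiplicity $d$. The holomorphic discrete series of scalar type of $\widetilde G$ continues to a family of representations $\cO_\lambda(D)$, $\lambda\in\C$. An involution $\sigma$ of holomorphic type gives a subgroup $G_1$, a subdomain $D_1\subset\fp_1^+=(\fp^+)^\sigma$ and a normal space $\fp_2^+=(\fp^+)^{-\sigma}$. We treat all the pairs considered in \cite{N4}:
\[
(G,G_1,d)=\begin{cases}
(SO_0(2,n'+n''),\ SO_0(2,n')\times SO(n''),\ n'+n''-2)&(\text{Case 1}),\\
(SU(r,r),\ SO^*(2r),\ 2)&(\text{Case 2}),\\
(SO^*(4r),\ SO^*(2r)\times SO^*(2r),\ 4)&(\text{Case 3}),\\
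(E_{7(-25)},\ SU(2,6),\ 8)&(\text{Case 4}).
\end{cases}
\]
Here $r=2$ and $n''\ge3$ in Case 1, and $r=3$ in Case 4.

For large $\lambda$ the restriction to $\widetilde G_1$ is a multiplicity-free direct sum indexed by the partitions $\bk\in\Z_{++}^r$ (Kobayashi \cite{K1}). For $f\in\cP_\bk(\fp_2^+)$ write
\begin{equation}\label{inner}
\bigl\langle f(x_2),e^{(x|\overline z)_{\fp^+}}\bigr\rangle_{\lambda,x}=C(\lambda,\bk)\,F^\downarrow(\lambda,\bk;f;z),\qquad F^\downarrow|_{z_1=0}=f(z_2).
\end{equation}
By \cite{N1}, $F^\downarrow$ is the symbol of a symmetry breaking operator
\[ \cO_\lambda(D)\longrightarrow\cO_{\varepsilon_1\lambda}(D_1,\cP_\bk(\fp_2^+)), \]
where $\varepsilon_1\in\{1,2\}$ is a normalizing constant. It is rational in $\lambda$, and its leading Laurent coefficient at $\lambda$ defines a renormalized operator $\tF_{\lambda,\bk}$.

The constant $C(\lambda,\bk)$ and an upper bound for the poles of \eqref{inner} were found for all $\bk$ in \cite{N3}. The main theorems of \cite{N4} (Theorems 3.5, 4.6 and 4.7) concern $r=3$ and the partitions $(k+l,k,\ldots,k)$ and $(k,\ldots,k,k-l)$. They expand \eqref{inner} in a series, show that it does not vanish once the expected poles are removed, and factor it at certain parameters. From the non-vanishing one learns which submodules of $\cO_\lambda(D)$ contain $\cP_\bk(\fp_2^+)$. This locates one $\fg_1$-composition factor for each such $\bk$, and does not determine the image of $\tF_{\lambda,\bk}$ or the branching law.

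We strengthen the non-vanishing to a determination of the image, with no restriction on $r$, $\bk$ or $\lambda$. Let $\nabla(\bk)$ be the $\widetilde K_1$-finite part of the target and $L(\bk)$ its irreducible submodule. For an irreducible $(\fg_1,\widetilde K_1)$-module $L$ put
\[ S(L):=\{\bk\mid L\text{ is a composition factor of }\nabla(\bk)\},\qquad S_\bk:=S(L(\bk)). \]
We compute these sets. Each non-empty one is a cube with $2^{c(L)}$ vertices. Let $X_0,X_1,\ldots$ be the composition factors of $\cO_\lambda(D)_{\widetilde K}$. Theorems \ref{thmA} and \ref{thmB} say the following.
\begin{enumerate}
\item The composition factors of the image of $\tF_{\lambda,\bk}$ are exactly the $L$ with $S(L)\supset S_\bk$. The normal order of $\tF_{\lambda,\bk}$ is $\min_{\bm\in S_\bk}|\bm|$. A non-zero intertwiner $\nabla(\bm)\to\nabla(\bk)$ factors $\tF_{\lambda,\bk}$ through $\tF_{\lambda,\bm}$ if and only if $S_\bm\subset S_\bk$.
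\item Each $L$ with $S(L)\ne\emptyset$ occurs in exactly one $X_j$. Its multiplicity is $2^{c(L)}$, and $j$ is given explicitly.
\item We always have $\dim\Hom_{\fg_1}(X_j,L)\le1$, and we determine when equality holds. We also decompose $\cO_\lambda(D)_{\widetilde K}$ into indecomposable $\fg_1$-modules.
\end{enumerate}
The exact orders of the poles of \eqref{inner} come out along the way. We do not give a hypergeometric series for general $\bk$, and we do not treat other symmetric pairs.

Factorization identities go back to Juhl \cite{Ju} (see also \cite{KOSS}). Images of symmetry breaking operators and operators between irreducible subquotients were determined for spherical principal series of $(O(n+1,1),O(n,1))$ by Kobayashi--Speh \cite{KS}. Restrictions of generalized Verma modules were studied in the Grothendieck group and for generic parameters by Kobayashi \cite{K2}, and at singular parameters for $\mathfrak{sl}_2$ tensor products by Murakami \cite{Mu}.

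Our tools are Jantzen's deformation and the cup diagrams of \cite{BS,CD,LS,ES1}. In Case 3 the circle diagrams and their degrees are those of Ehrig--Stroppel \cite{ES1}, and statement (2) is closely parallel to the description of tensor ideals of the Brauer category in \cite{CH,Co,HNS}. Tensor powers of $\C[\xi]/(\xi^2)$ acting on generalized eigenspaces, as in Lemma \ref{cyclic}, also appear in Sergeev--Veselov \cite{SV}.

Section \ref{prelim} collects known results and states the key Proposition \ref{key}. Section \ref{small} proves it in Cases 1 and 4, and Section \ref{general} in Cases 2 and 3. Section \ref{results} derives the main theorems.

\section{Preliminaries}\label{prelim}

Fix $\lambda$. If $\lambda$ is not real, then $\cO_\lambda(D)_{\widetilde K}$ and all $\nabla(\bk)$ are irreducible, the restriction is $\bigoplus\nabla(\bk)$, and our results are trivial. So we assume that $\lambda$ is real.

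\subsection{Analytic continuation of holomorphic discrete series}

Put $\cO:=\cO_\lambda(D)_{\widetilde K}=\bigoplus_\bm\cP_\bm(\fp^+)$. Let $M$ be the generalized Verma module with the same minimal $\widetilde K$-type, realized on $S(\fp^-)=\cP(\fp^+)$, and let $\iota\colon M\to\cO$ be the homomorphism with $\iota(1)=1$. Let $o(\bm)$ be the order of vanishing at $\lambda$ of the polynomial $(\lambda)_{\bm,d}=\prod_i(\lambda-\frac d2(i-1))_{m_i}$.

\begin{theorem}[Faraut--Kor\'anyi \cite{FK}]\label{FK}
The map $\iota$ is multiplication by $(\lambda)_{\bm,d}$ on $\cP_\bm(\fp^+)$, and the left side of \eqref{inner} equals $\iota^{-1}f$ as a rational function of $\lambda$. The spaces $\cO^{\le j}:=\bigoplus_{o(\bm)\le j}\cP_\bm(\fp^+)$ form a composition series of $\cO$.
\end{theorem}

Put $X_j:=\cO^{\le j}/\cO^{\le j-1}$. The Jantzen filtration of $M$ is $M^j=\bigoplus_{o(\bm)\ge j}\cP_\bm(\fp^+)$, and $M^j/M^{j+1}\simeq X_j$.

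Let $v(\bk)$ be the order of the pole of $C(\cdot,\bk)$ at $\lambda$, a zero being counted negatively. In Cases 2 and 3, \cite[Theorem 6.1]{N3} gives, with $k_{r+1}=0$,
\begin{equation}\label{C}
C(\lambda,\bk)=\frac{\prod_{1\le i<j\le r}\bigl(\lambda-\frac d4(i+j-2)\bigr)_{k_i+k_j}}{\prod_{1\le i<j\le r+1}\bigl(\lambda-\frac d4(i+j-3)\bigr)_{k_i+k_j}}.
\end{equation}

We work in the parabolic BGG category of $(\fg_1,\widetilde K_1)$-modules on which $\fp_1^+$ acts locally nilpotently. A \emph{block} means the part with a given generalized infinitesimal character. The Hermitian dual fixes the irreducible modules that we meet, exchanges $M$ and $\cO$, and sends $\nabla(\bk)$ to a generalized Verma module $\Delta(\bk)$. The symmetry breaking operator with symbol $F^\downarrow$ is the dual of the homomorphism $\Delta(\bk)\to M$, $f\mapsto F^\downarrow(\lambda,\bk;f;\cdot)$.

The polynomials of degree at most $N$ in $z_2$ form a $\fg_1$-submodule of $M$. Those vanishing to order at least $N$ along $\fp_1^+$ form a $\fg_1$-submodule of $\cO$. The graded pieces of these two filtrations are
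\begin{equation}\label{flags}
\bigoplus_{|\bk|=N}\Delta(\bk)\qquad\text{and}\qquad\bigoplus_{|\bk|=N}\nabla(\bk).
\end{equation}
Each $\Delta(\bk)$ has a multiplicity-free composition series. In Case 1 this holds because it is of scalar type for $SO_0(2,n')$, and otherwise by Theorem \ref{KL} below. Hence $\sum_j[X_j:L]=|S(L)|$.

\subsection{Deformation}

Let $R=\C[[\ep]]$, with fraction field $Q$. Replacing $\lambda$ by $\lambda+\ep$ gives $M_R$, $\cO_R$, $\Delta_R(\bk)$, $\nabla_R(\bk)$, and the map $\iota_\bk\colon\Delta_R(\bk)\to\nabla_R(\bk)$ which is the identity on the minimal type. The projective cover $P(L)$ lifts to a projective module $P_R(L)$ with a Verma flag. For an $R$-free module $N$, the $R$-module $\Hom(P_R(L),N)$ is free and reduces modulo $\ep$ to $\Hom(P(L),N/\ep N)$ (see \cite{So,St}).

Over $Q$ the generalized Verma modules are irreducible, and the filtrations \eqref{flags} split uniquely. This embeds $\Delta_R(\bk)$ in $M_Q$ by $f\mapsto F^\downarrow(\lambda+\ep,\bk;f;\cdot)$, and $\nabla_R(\bk)$ in $\cO_Q$ by $f\mapsto f(x_2)$. By \eqref{inner}, $\iota$ restricts to $C(\lambda+\ep,\bk)^{-1}\iota_\bk$.

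For $\bk\in S(L)$ choose generators $g_\bk=g_{\bk,L}$ of $\Hom(P_R(L),\Delta_R(\bk))$ and $g^\vee_\bk=g^\vee_{\bk,L}$ of $\Hom(P_R(L),\nabla_R(\bk))$. Up to units,
\begin{equation}\label{w}
\iota_\bk g_\bk=\ep^{\ell_\bk(L)}g_\bk^\vee,\qquad \iota g_\bk=\ep^{w_\bk(L)}g^\vee_\bk,\qquad w_\bk(L):=v(\bk)+\ell_\bk(L),
\end{equation}
where $\ell_\bk(L)$ is the number of the Jantzen layer of $\Delta(\bk)$ containing $L$. We use the same notation for other generalized Verma modules. Consider the lattices
\begin{align*}
\Lambda(L)&:=\Hom(P_R(L),M_R)\subset\textstyle\bigoplus_{\bk\in S(L)}Qg_\bk,\\
\Lambda^\vee(L)&:=\Hom(P_R(L),\cO_R)\subset\textstyle\bigoplus_{\bk\in S(L)}Qg^\vee_\bk.
\end{align*}
The \emph{support} of an element is the set of $\bk$ at which its component is non-zero. Applying the exact functor $\Hom(P_R(L),-)$ to \eqref{flags} and to the Jantzen filtration gives two facts.
\begin{itemize}
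\item[(T)] For the elements of $\Lambda(L)$ supported in $\{|\bk|\le N\}$, the components with $|\bk|=N$ range exactly over $\bigoplus_{|\bk|=N}Rg_\bk$. The same holds for $\Lambda^\vee(L)$, $\{|\bk|\ge N\}$ and $g_\bk^\vee$.
\item[(J)] $[X_j:L]$ is the number of elementary divisors of $\iota\colon\Lambda(L)\to\Lambda^\vee(L)$ equal to $\ep^j$.
\end{itemize}

On a block, the center of $U(\fg_1)\otimes R$ acts through a finite local $R$-algebra $Z$. We regard its elements as $R$-valued functions on the set of generalized Verma modules of the block. The main step of this article is the following.

\begin{proposition}\label{key}
Suppose $S(L)\ne\emptyset$. There are an integer $c=c(L)$ and a bijection $A\mapsto\bk_A$ from the subsets of $\{1,\ldots,c\}$ onto $S(L)$ with the following properties.
\begin{enumerate}
\item If $A\subsetneq B$, then $|\bk_A|>|\bk_B|$. There are $\xi_1,\ldots,\xi_c\in Z$ with $\xi_i(\bk_A)=\ep$ for $i\in A$ and $\xi_i(\bk_A)=0$ for $i\notin A$.
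\item $\Lambda(L)\cap Qg_{\bk_\emptyset}=\ep^cRg_{\bk_\emptyset}$.
\item $\iota\Lambda(L)=\ep^{j(L)}\Lambda^\vee(L)$, where $j(L):=w_{\bk_\emptyset}(L)+c$.
\end{enumerate}
\end{proposition}

When $|S(L)|=1$, this is immediate from (T) and \eqref{w}.

\subsection{Cup diagrams}

For $\mathfrak{so}^*(2r)$, let $\Delta[t]$ be the generalized Verma module whose minimal type is $V_\mu^{(r)\vee}$, the dual of the $\mathfrak{gl}_r$-module of highest weight $\mu$, where $t_i=\mu_i-i+1$. Define $L[t]$ and $P[t]$ accordingly. The module $\Delta[t]$ is irreducible unless $2t_i\in\Z$, which we now assume.

A \emph{position} is a number $p\ge0$ in $t_1+\Z$. It is \emph{free} if exactly one entry of $t$ has absolute value $p$, and its sign $\sg(p)$ is then the sign of that entry. If $0$ is free, its sign is fixed by prescribing the parity of the number of signs $+$ throughout the block; either parity may be used. The weights of a block are obtained from one another by changing an even number of signs.

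The \emph{diagram} of $t$ is drawn below the line, on the free positions. First match signs as brackets, with $-$ opening and $+$ closing, and join each matched pair by a cup. Then join the remaining signs $+$ in consecutive pairs from the left by \emph{dotted} cups. Attach a vertical ray to every other free position. The resulting crossingless diagrams are characterized by the following condition.
\begin{itemize}
\item[(D)] No dotted cup lies inside another cup or to the right of a ray, and every ray except possibly the first has sign $-$.
\end{itemize}
To \emph{reverse} a cup is to change the signs at both its ends. Let $\Fl(t)$ be the set of weights obtained from $t$ by reversing some of its cups. Each reversal lowers $\sum t_i$.

For $\mathfrak{su}(2,6)$, a weight is a pair $(E_-|E_+)$ of sets of sizes $2$ and $6$, up to a common translation. The minimal type $V^{(2)\vee}_0\boxtimes V^{(6)}_\mu$ corresponds to $E_-=\{2,1\}$, $E_+=\{\mu_i-i+1\}$. The free positions are the elements of exactly one $E_\pm$, with sign $\pm$. Cups are defined by bracket matching alone.

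\begin{theorem}\label{KL}
For both algebras, $[\Delta[s]:L[t]]$ is $1$ if $s\in\Fl(t)$ and $0$ otherwise. Moreover $\Ext^1(L[s],L[t])\ne0$ if and only if one of $s,t$ is obtained from the other by reversing one of its cups.
\end{theorem}

See Enright--Shelton \cite{EnS}, where singular blocks are reduced to regular ones. For the diagrammatic form see \cite{BS} in type $A$, and \cite{LS}, \cite[Theorem A]{ES1} in type $D$.

\begin{lemma}\label{level}
\begin{enumerate}
\item For $s\in\Fl(t)$, $\ell_s(L[t])$ is the number of reversed cups, that is, of cups of $t$ whose right end has sign $-$ in $s$.
\item For each free position $p$ (with $p>0$ in type $D$), some element of $Z$ takes the value $\ep$ where $\sg(p)=-$ and $0$ where $\sg(p)=+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Jantzen's sum formula \cite{Ja}, $\ell_s(L[t])=\sum\pm[\Delta[s']:L[t]]$. In type $D$ the sum is over the pairs $i<j$ with $s_i+s_j<0$. The weight $s'$ is obtained by replacing $(s_i,s_j)$ with $(-s_j,-s_i)$ and sorting, the sign is that of the sorting permutation, and terms with a repeated entry are omitted. So $s'$ differs from $s$ at two free positions $p<q$, with $\sg(q)=-$ in $s$. It lies in $\Fl(t)$ exactly when $p,q$ form a cup of $t$. The sorting permutation has the parity of the number of entries with absolute value strictly between $p$ and $q$, and this is even for a cup. Type $A$ is the same, with the exchange of an element of $E_-$ and a smaller element of $E_+$.

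(2) In type $D$, the deformation adds a fixed non-zero multiple $\ep'$ of $\ep$ to every entry, and $\prod_i(T-(s_i+\ep')^2)$ has coefficients in $Z$. Its simple root $p^2$ modulo the maximal ideal lifts to $Z$ by Hensel's lemma. The lift takes the values $(p+\sg(p)\ep')^2$, and subtracting it from $(p+\ep')^2$ gives the required element up to a constant. In type $A$ use the polynomial whose roots are the deformed entries.
\end{proof}

\section{Rank 2 and rank 3 cases}\label{small}

Here we prove Proposition \ref{key} in Cases 1 and 4.

\begin{lemma}\label{two}
In Cases 1 and 4, suppose $|S(L)|\ge2$. Then $S(L)=\{\bk,\bm\}$ with $|\bm|<|\bk|$ and $L=L(\bk)$, and $F^\downarrow(\cdot,\bk;f;z)$ has a pole at $\lambda$ for $f\ne0$.
\end{lemma}

\begin{proof}
Let $\bk\ne\bm$ lie in $S(L)$, with $|\bk|\ge|\bm|$.

In Case 1, $\Delta(\bk)$ is the product of the scalar module of $\mathfrak{so}(2,n')$ with parameter $\lambda+|\bk|$ and the harmonic polynomials of degree $k_1-k_2$ on $\C^{n''}$. Comparing infinitesimal characters gives
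\[ \bm=\bk-(l,l),\qquad l=\lambda+|\bk|-n'/2\in\{1,\ldots,k_2\}. \]
Then $\Delta(\bk)$ is irreducible, so $L=L(\bk)$ and $|S(L)|=2$. By \cite[Example 4.11]{N4},
\[ F^\downarrow={}_2F_1\Bigl(-k_2,\,-k_1-\tfrac{n''-2}2;\,1-\lambda-|\bk|+\tfrac{n'}2;\,-\frac{\det z_1}{\det z_2}\Bigr)f(z_2), \]
and the term of degree $l$ has a pole.

In Case 4, put $\delta_{ab}=\lambda+k_a+k_b-2(a+b-2)$. By the minimal types listed in \cite[Section 3.4]{N4}, the weight of $\Delta(\bk)$ is, up to translation,
\[ E_-=\{y-1,y\},\qquad E_+=\bigsqcup_{1\le a<b\le3}\{y+\delta_{ab}-1,\ y+\delta_{ab}\}. \]
Translate the weights of $\bk$ and $\bm$ so that the multisets $E_-\cup E_+$ agree. They then consist of the same four pairs, and for $\bm$ the role of $E_-$ is played by a pair $\{y'-1,y'\}$ with $y'>y$. The other two pairs are disjoint from these two.

If $y'=y+1$, there is only one sign $-$, so $L$ has a single cup, joining $y-1$ to $y+1$. If $y'\ge y+2$, then $L$ has two cups joining $\{y-1,y\}$ to $\{y'-1,y'\}$, and no free position lies between these pairs. In both cases no cup is reversed in $\bk$, so $L=L(\bk)$, and $\{y'-1,y'\}$ is the next pair above $\{y-1,y\}$. Hence $|S(L)|=2$. Moreover $l:=y'-y=\delta_{ab}$ for some $a<b$, and $\bm$ is obtained by subtracting $l$ from $k_a$ and $k_b$. By \cite[Theorem 3.5(1), Proposition 3.1(2)]{N4}, the component of $F^\downarrow$ in $\cP(\fp_1^+)\otimes\cP_\bm(\fp_2^+)$ is a non-zero polynomial independent of $\lambda$, divided by $(1-\delta_{ab})_l$. This has a pole.
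\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in Cases 1 and 4]
Let $S(L)=\{\bk,\bm\}$ be as in Lemma \ref{two}. The Casimir eigenvalues on $\Delta_R(\bk)$ and $\Delta_R(\bm)$ differ by a non-zero multiple of $(|\bk|-|\bm|)\ep$. This gives $\xi=\xi_1$ and proves (1) with $c=1$.

By (T), $\Lambda(L)=Ru\oplus Rg_\bm$ with $u=g_\bk+\beta g_\bm$. Since $\xi u\in\Lambda(L)$, we have $\ep\beta\in R$. The pole means that $g_\bk\notin\Lambda(L)$, so $\beta\notin R$. This proves (2). It also shows that $\xi$ acts on $\Hom(P(L),M)$ as a Jordan block of size 2, with kernel spanned by the class of $\ep g_\bk$.

Put $j=v(\bk)+1$, which is the order of the pole of \eqref{inner}. By Theorem \ref{FK}, the leading coefficient of \eqref{inner} is a non-zero element of $\bigoplus_{o(\mathbf n)=j}\cP_{\mathbf n}(\fp^+)$. So the class of $\ep g_\bk$ is not in $\Hom(P(L),M^{j+1})$. This space is $\xi$-stable, hence zero, and (J) gives $\ep^j\iota^{-1}\Lambda^\vee(L)\subset\Lambda(L)$.

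The left side contains $\ep g_\bk$, by (T) and \eqref{w}. If the inclusion were strict, the left side would equal $R\ep g_\bk\oplus R\ep^bg_\bm$ for some $b\ge0$, and $\xi$ would act as zero on $\Hom(P(L),\cO)$. But $\xi\cO$ is the dual of $\xi M$, which has $L$ as a composition factor. This proves (3).
\end{proof}

\section{General rank case}\label{general}

We turn to Cases 2 and 3. Put $\zeta=\lambda$ in Case 2 and $\zeta=\lambda/2$ in Case 3, and identify a partition $\nu$ with the weight $t_i=\nu_i+\zeta-i+1$. Then
\[ \Delta(\bk)=\Delta[2\bk]\quad(\text{Case 2}),\qquad\Delta(\bk)=\Delta[\bk]\boxtimes\Delta[\bk]\quad(\text{Case 3}). \]
We may assume $2\zeta\in\Z$, since otherwise $|S(L)|\le1$. Every composition factor of $\Delta[\mu]$ is some $L[\nu]$ with $\nu\supset\mu$.

For $r'<r$, taking the weight spaces of polynomial degree zero in the indices greater than $r'$ is an exact functor. It sends $M$ and $\cO$ to their analogues of rank $r'$. It does the same for $\Delta[\nu]$ and its dual when $\nu$ has at most $r'$ parts, and kills them otherwise. It commutes with $\iota$ and $\iota_\nu$, also over $R$. Hence $S(L)$, $\ell_\bk(L)$ and $[X_j:L]$ do not change when $r$ is increased. By \eqref{C}, neither does $v(\bk)$.

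When computing these data we may therefore take $r$ large, and draw diagrams using the infinite sequence $(t_i)_{i\ge1}$. Such a diagram has finitely many cups.

\subsection{The sets $S(L)$}

We add \emph{caps} above the line. In Case 3, for $L=L[\mu]\boxtimes L[\nu]$, we take the cups of $\nu$, and the mirror images of the cups of $\mu$ as caps. In Case 2, for $L=L[\nu]$ with free positions $p_1<p_2<\cdots$, we take the cups of $\nu$ and the caps
\[ (p_1,p_2),(p_3,p_4),\ldots\quad(\lambda\notin\Z),\qquad(p_2,p_3),(p_4,p_5),\ldots\quad(\lambda\in\Z), \]
a cap $(p,q)$ being dotted when $q-p$ is odd.

\begin{lemma}\label{caps}
In Case 3, $v(\bk)$ is constant on each block. In Case 2, let $2\bk$ lie in the block of $L$, and let $(p,q)$ be a cap.
\begin{enumerate}
\item No entry has absolute value strictly between $p$ and $q$. The signs of $2\bk$ at $p,q$ are equal if the cap is dotted, and opposite otherwise. Reversing the cap gives a partition $2\bk'$.
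\item If $\sg(q)=+$ in $2\bk$, then $v(\bk')-v(\bk)$ is $-1$ when $\lambda\in\Z$ and the cap is dotted, and $+1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the elements of $\lambda+\Z$ that are not entries \emph{holes}. A partition has even parts exactly when its holes can be tiled by dominoes $\{x,x+1\}$. For a position $x$ with $p\le x<q$, the number of holes in $[-x,x]$ is odd, by the choice of caps. So exactly one of $\{x,x+1\}$ and $\{-x-1,-x\}$ is a domino. A position strictly between $p$ and $q$ is not free and carries a hole, so it carries two. Thus these $q-p$ dominoes lie alternately on the two sides of $0$, and cover all holes with absolute value in $[p,q]$. This gives the first two assertions. Reflecting these dominoes in $0$ gives the third.

(2) Put $\theta=d/4$ and take $r$ large. The factors of \eqref{C} with $j=r+1$ are then non-zero. Up to a constant independent of $\bk$, $v(\bk)$ is therefore the order of vanishing of
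\[ \prod_{i<j\le r}\frac{\Gamma(\theta(t_i+t_j+1))}{\Gamma(\theta(t_i+t_j))}. \]
In Case 3 this is the number of pairs with $t_i+t_j=0$, which is constant on a block. In Case 2 it is $\sum(-1)^{t_i+t_j}$, summed over the pairs with $t_i+t_j\le0$.

The reversal replaces the entries $x=\pm p$ and $q$ by $-x$ and $-q$. We check that the pairs involving a third entry $u$ contribute the same before and after. If $u>q$, they contribute nothing. If $|u|<p$, the two contributions are $(-1)^{u-p}$ and $(-1)^{u-q}$ for an undotted cap, and $0$ and $(-1)^{u-p}+(-1)^{u-q}$ for a dotted cap; in each case they agree. If $u<-q$, the contribution $(-1)^{u+x}+(-1)^{u+q}$ is unchanged for $\lambda\in\Z$. For $\lambda\notin\Z$ it is zero before and after, because $q-x$ is then odd. Finally, the pair $\{-x,-q\}$ adds $(-1)^{x+q}$, which is the stated value.
\end{proof}

Fix one element of $S(L)$. By Theorem \ref{KL} and Lemma \ref{caps}(1), the others are obtained by changing the signs on a set which is both a union of cups and a union of caps. (In Case 2 with $\lambda\in\Z$, the sign at $p_1$ cannot change, since the number of changes is even.) Such a set is a union of \emph{circles}, that is, of closed components of the picture. Hence $|S(L)|=2^c$, where $c$ is the number of circles.

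Number the circles, and let $\bk_A$ be the element for which the rightmost point of the $i$-th circle has sign $-$ exactly when $i\in A$.

\begin{lemma}\label{turn}
If $i\notin A$, then $|\bk_{A\cup\{i\}}|<|\bk_A|$ and $w_{\bk_{A\cup\{i\}}}(L)=w_{\bk_A}(L)+2$.
\end{lemma}

\begin{proof}
We use the signs of $\bk_A$ and unfold the picture as in \cite{LS}. If $0$ is free, move it slightly to the right. Put $\sg(-p)=-\sg(p)$. Replace an undotted arc $(p,q)$ by the semicircles $(p,q)$ and $(-q,-p)$, and a dotted arc by $(-p,q)$ and $(-q,p)$. Each semicircle joins opposite signs, and its right end has sign $\sg(q)$. No dotted arc lies inside another arc, so two semicircles cross only if they come from the same dotted arc.

The $i$-th circle has an even number of arcs, and signs alternate along its lift. So the lift through its rightmost point closes after one turn, and is a simple closed curve $\gamma$. Orient $\gamma$ upward at the points with sign $+$. This is the counterclockwise orientation, and a semicircle turns counterclockwise exactly when its right end has sign $+$. The total turning is $2\pi$, whence
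\begin{equation}\label{hopf}
\sum_{\text{arcs }(p,q)\text{ of the circle}}\sg(q)=2.
\end{equation}
Also, $\sum\sg(p)\,p$ over the points of the circle is the length of the part of the line inside $\gamma$. This is positive, and stays positive when the position $0$ is moved back. So reversing the circle lowers $|\bk|$.

By Lemmas \ref{level}(1) and \ref{caps}, each arc $(p,q)$ contributes $\sg(q)$ to the change of $w$. The only exception is that in Case 2 with $\lambda\in\Z$ a dotted cap contributes $-\sg(q)$. By \eqref{hopf}, it remains to show in that case that $\sum\sg(q)$ over the dotted caps of the circle is zero.

The upward half-line from $p_1$ meets exactly the lifts of the dotted caps, so this sum is the winding number of $\gamma$ around $p_1$. Since $p_1$ is the only free position without a cap, its component is a path ending at a ray. A lift of this path is disjoint from $\gamma$. By (D), the downward half-line from its end meets no semicircle. So $p_1$ lies outside $\gamma$, and the winding number is zero.
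\end{proof}

\subsection{Separation of the composition factors}

\begin{proposition}\label{single}
No irreducible module $L$ occurs in two different $X_j$.
\end{proposition}

The proof uses the translation functors of $\mathfrak{so}^*(2r)$ (see \cite{ES2}). Let $\Omega_1$ be the split Casimir operator on $N\otimes\C^{2r}$ for the form $\frac12\operatorname{tr}(XY)$, and let $F_aN$ be its generalized eigenspace with eigenvalue $a-r+\frac12$. The functor $F_a$ is exact and biadjoint to $F_{-a}$, so it preserves projectives. The module $F_a\Delta[t]$ has a Verma flag. Its weights are obtained from $t$ by replacing an entry $\pm(a-\frac12)$ with $\pm(a+\frac12)$, whenever this creates no repeated entry.

\begin{lemma}\label{iso}
\begin{enumerate}
\item The component of $F_aP[t]$ in any block is a sum of copies of one indecomposable projective. If $a\ne\frac12$, at most one block occurs.
\item If $t'$ is obtained from $t$ by lowering an entry $a+\frac12$ by $1$, then $P[t]$ is a summand of $F_aP[t']$.
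\end{enumerate}
\end{lemma}

\begin{proof}
By BGG reciprocity, $P[t]$ has character $\sum_{s\in\Fl(t)}\operatorname{ch}\Delta[s]$, and projectives are determined by their characters. In (2), $t$ is a weight of the Verma flag of $F_aP[t']$ with maximal sum of entries, which proves the claim.

For (1), first let $|a|\ge1$. Then $F_a$ affects only the adjacent positions $|a|\pm\frac12$. On a given block it is zero or does one of the following.
\begin{itemize}
\item[(i)] It moves a sign from one of the two positions to the other.
\item[(ii)] It makes both positions free and sums over $-+$ and $+-$, which inserts an undotted cup.
\item[(iii)] It keeps the terms with opposite signs at the two positions, and makes both positions non-free.
\end{itemize}
The same holds for $a=\pm\frac12$, once the target block is fixed and the parity convention at $0$ is chosen to match it. Only $F_{1/2}$, which moves $0$ to $\pm1$, can reach two blocks. The functor $F_0$ is zero or changes the sign at $\frac12$.

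Clearly (i), (ii) and $F_0$ preserve (D). In (iii), if the two positions lie on one cup or on two rays, we get $0$, $1$ or $2$ times the diagram with these removed. If they lie on two cups, these merge into a cup which is dotted when exactly one of them was. If they lie on a cup and a ray, these merge into a ray. Its sign changes only if the cup was dotted, and then it is the first ray. In each case (D) still holds.
\end{proof}

The action of the larger algebra $\fg$ enters through the next lemma.

\begin{lemma}\label{sym}
Let $X=X_j$. In Case 2, $F_bX\simeq F_{-b-1}X$ if $b+\frac12\ne\pm(r-\lambda)$. In Case 3, $F_b^{(1)}X\simeq F_{-b}^{(2)}X$ if $b\ne\pm(r-\zeta-\frac12)$, where the superscript names the factor of $\fg_1$.
\end{lemma}

\begin{proof}
Let $V$ be the vector representation of $\fg^\C$. In Case 2 we enlarge $\fg^\C$ to $\mathfrak{gl}_{2r}$, with center acting trivially on $M$. The module $M\otimes V$ has a flag of two generalized Verma modules. The split Casimir operator $\Omega$ of $\fg^\C$ acts on them by $-\lambda$ and $\lambda-2r$ in Case 2, and by $-\zeta$ and $\zeta-2r+1$ in Case 3. Write these two scalars as $\alpha\pm\beta$, so that $(\Omega-\alpha)^2=\beta^2$.

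Split $\Omega=\Omega_1+\Omega_2$ according to the eigenspaces of $\sigma$ in $\fg^\C$, and put $Y=\Omega_1-\alpha$. The involution $\sigma$ acts on $M$, and conjugation by $\sigma\otimes1$ changes the sign of $\Omega_2$. Hence $(Y\pm\Omega_2)^2=\beta^2$, that is,
\[ Y\Omega_2=-\Omega_2Y,\qquad\Omega_2^2=\beta^2-Y^2. \]
These operators commute with $\fg_1$ and descend to $X\otimes V$. So $\Omega_2$ is an isomorphism between the generalized eigenspaces of $Y$ for $y$ and $-y$, unless $y=\pm\beta$. On $F_bX$ the eigenvalue of $Y$ is $b+\frac12$ in Case 2 and $b$ in Case 3. In Case 3, $\Omega_2$ also exchanges the two summands of $V=\C^{2r}\oplus\C^{2r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Call $L$ \emph{bad} if it occurs in two different $X_j$. A bad module has $|S(L)|\ge2$.

In Case 3, take a bad $L[\mu]\boxtimes L[\nu]$ with $|\mu|$ minimal over all ranks. Then $\mu\ne0$, since otherwise $S(L)\subset\{0\}$. Remove a box from $\mu$ to get $\mu'$, so that $P[\mu]$ is a summand of some $F_aP[\mu']$. For large $r$, adjunction and Lemma \ref{sym} give
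\[ \Hom(F_aP[\mu']\boxtimes P[\nu],X_j)\simeq\Hom(P[\mu']\boxtimes F_{-a}P[\nu],X_j). \]
The left side is non-zero for two values of $j$. On the right, only the component of $F_{-a}P[\nu]$ in the block of $\mu'$ contributes, and it is a sum of copies of one $P[\nu']$. So $L[\mu']\boxtimes L[\nu']$ is bad, a contradiction.

In Case 2 we may assume $\lambda\in\Z$, since $\cO$ is irreducible otherwise. If a bad module exists, then for some large $r$ there is a bad $L[t]$ with $t_1<r-\lambda$. For this $r$, choose such a $t$ with $\sum|t_i|$ minimal.

Suppose that some entry $t_i\ge2$ can be lowered by $1$, giving a weight $t'$, and put $a=t_i-\frac12$. Then $P[t]$ is a summand of $F_aP[t']$, and Lemma \ref{sym} with $b=-a$ gives
\[ \Hom(F_aP[t'],X_j)\simeq\Hom(F_{1-a}P[t'],X_j). \]
By Lemma \ref{iso}, $F_{1-a}P[t']$ is a sum of copies of one $P[t'']$, so $L[t'']$ is bad. Since $1-a<0$, the functor $F_{1-a}$ moves an entry toward $0$. Hence $t''_1\le t_1$ and $\sum|t''_i|=\sum|t_i|-2$, a contradiction.

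Thus the positive entries of $t$ are $1,2,\ldots,n$ for some $n\ge0$. All signs $+$ at positive positions then precede all signs $-$, so the cups are of the form $(p_1,p_2),(p_3,p_4),\ldots$. They form no circle with the caps $(p_2,p_3),(p_4,p_5),\ldots$. So $|S(L[t])|\le1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in Cases 2 and 3]
We return to the given rank $r$. The sign at the rightmost point of a circle varies over $S(L)$, so it belongs to one of the first $r$ entries. This point is therefore a free position in rank $r$, and Lemmas \ref{level}(2) and \ref{turn} give (1).

By Proposition \ref{single} and (J), $\iota\Lambda(L)=\ep^j\Lambda^\vee(L)$ for some $j$. By (T), the lattices $\Lambda(L)$ and $\Lambda^\vee(L)$ have bases which are unitriangular with respect to $(g_\bk)$ and $(g_\bk^\vee)$. Taking the determinant of $\iota$ and using Lemma \ref{turn}, we get
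\[ 2^cj=\sum_A\bigl(w_{\bk_\emptyset}(L)+2|A|\bigr)=2^c\bigl(w_{\bk_\emptyset}(L)+c\bigr). \]
This is (3). Since $\bk_\emptyset$ is the unique element of maximal size, (T) gives $\Lambda^\vee(L)\cap Qg^\vee_{\bk_\emptyset}=Rg^\vee_{\bk_\emptyset}$. Applying $\ep^j\iota^{-1}$ gives (2).
\end{proof}

\section{Main results}\label{results}

From now on we treat all four cases together. Put $\xi_A=\prod_{i\in A}\xi_i$.

\begin{lemma}\label{cyclic}
After multiplying the $g_\bk$ by units, $\Lambda(L)$ contains $u_L:=\sum_A\ep^{-|A|}g_{\bk_A}$ and has the basis $(\xi_Au_L)_A$. Thus $\Hom(P(L),M)$ is free of rank one over $\C[\xi_1,\ldots,\xi_c]/(\xi_1^2,\ldots,\xi_c^2)$. Moreover
\[ \Lambda(L)\cap Qg_{\bk_A}=\ep^{c-|A|}Rg_{\bk_A}. \]
\end{lemma}

\begin{proof}
By (T), some $u\in\Lambda(L)$ has $\bk_\emptyset$-component $g_{\bk_\emptyset}$. On $\Lambda(L)$ we have $\xi_i^2=\ep\xi_i$. The element $\eta_A=\xi_A\prod_{i\notin A}(\ep-\xi_i)$ acts as $\ep^c$ times the projection onto the $\bk_A$-component, and is congruent to $\pm\xi_1\cdots\xi_c$ modulo $\ep$.

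By Proposition \ref{key}(2), $\eta_\emptyset u\notin\ep\Lambda(L)$. Every non-zero ideal of $\C[\xi]/(\xi_i^2)$ contains $\xi_1\cdots\xi_c$, so the class of $u$ has zero annihilator. Since $\Lambda(L)$ has rank $2^c$, the $\xi_Au$ form a basis. Also $\eta_Au\notin\ep\Lambda(L)$, so $\eta_Au$ generates $\Lambda(L)\cap Qg_{\bk_A}$, and every component of $u$ is non-zero.

The support of $\xi_Au$ is therefore $\{\bk_B\mid B\supset A\}$. So the basis is triangular with respect to size, and by (T) the $\bk_A$-component of $\xi_Au$ is a unit times $g_{\bk_A}$. The remaining assertions follow.
\end{proof}

\subsection{Results on weighted Bergman inner products}

Write $|S_\bk|=2^{c_\bk}$, and let $\bk^\circ$ be the element of $S_\bk$ of smallest size. The element of largest size is $\bk$. In Cases 2 and 3, $c_\bk$ is the number of circles of $L(\bk)$, and $\bk^\circ$ is obtained from $\bk$ by reversing all of them.

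\begin{theorem}\label{thmA}
Let $\lambda\in\C$, $\bk\in\Z_{++}^r$ and $0\ne f\in\cP_\bk(\fp_2^+)$.
\begin{enumerate}
\item At $\lambda$, the symbol $F^\downarrow(\cdot,\bk;f;z)$ has a pole of order exactly $c_\bk$, and the inner product \eqref{inner} has a pole of order exactly $v(\bk)+c_\bk$.
\item The leading Laurent coefficient has degree exactly $|\bk^\circ|$ in $z_2$. Its part of that degree lies in $\cP(\fp_1^+)\otimes\cP_{\bk^\circ}(\fp_2^+)$, and is the symbol of a non-zero intertwining operator $\nabla(\bk^\circ)\to\nabla(\bk)$.
\item For every $j$, the image $\tF_{\lambda,\bk}(\cO^{\le j})$ is the unique submodule of $\nabla(\bk)$ whose composition factors are the $L$ with
\[ S(L)\supset S_\bk\qquad\text{and}\qquad j(L)\le j. \]
It is zero exactly when $j<v(\bk)+c_\bk$.
\item Let $\mathcal D\colon\nabla(\bm)\to\nabla(\bk)$ be a non-zero intertwining operator. Then $\mathcal D\circ\tF_{\lambda,\bm}$ is a non-zero multiple of $\tF_{\lambda,\bk}$ if $S_\bm\subset S_\bk$, and is zero otherwise.
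\end{enumerate}
\end{theorem}

For the partitions treated in \cite{N4}, the pole orders in (1) are given by part (2) of Theorems 3.5, 4.6 and 4.7 there. The factorization identities of \cite{N3,N4} go through intertwiners of $\widetilde G$, whereas those in (4) go through intertwiners of $\widetilde G_1$.

\begin{proof}
Put $c=c_\bk$ and $u=u_{L(\bk)}$, and let $\xi_1,\ldots,\xi_c$ be the elements attached to $L(\bk)$.

(1) The map $g_\bk\colon P_R(L(\bk))\to\Delta_R(\bk)$ is onto. So $\ep^aF^\downarrow$ is regular exactly when $\ep^ag_\bk\in\Lambda(L(\bk))$, that is, when $a\ge c$. The order does not depend on $f$, since $\cP_\bk(\fp_2^+)$ is irreducible. Let $\widetilde F_\bk\colon\Delta(\bk)\to M$ be given by the leading coefficient. Its dual is $\tF_{\lambda,\bk}$.

(2) Modulo $\ep\Lambda(L(\bk))$ we have
\begin{equation}\label{socle}
\ep^cg_\bk=\prod_i(\ep-\xi_i)\,u\equiv\pm\xi_1\cdots\xi_c\,u=\pm g_{\bk^\circ}.
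\end{equation}
So $\widetilde F_\bk$ takes values in the polynomials of degree at most $|\bk^\circ|$ in $z_2$. In the graded piece \eqref{flags} it induces a non-zero homomorphism into the summand $\Delta(\bk^\circ)$. Such a homomorphism is injective on the minimal type.

(3) We first show that $L$ occurs in the image of $\widetilde F_\bk$ if and only if $S_\bk\subset S(L)$. We may assume $\bk\in S(L)$. Lift $g_{\bk,L}$ to $\phi\colon P_R(L)\to P_R(L(\bk))$. Then $L$ occurs in the image if and only if $\ep^cg_{\bk,L}\notin\ep\Lambda(L)$.

If this holds, then $\xi_1\cdots\xi_c\,u\phi\notin\ep\Lambda(L)$ by \eqref{socle}. As in Lemma \ref{cyclic}, the $2^c$ elements $\xi_Au\phi$ are linearly independent. They are supported in $S_\bk\cap S(L)$, so $S_\bk\subset S(L)$.

Conversely, suppose $S_\bk\subset S(L)$. Write $\bk=\bk_A$ in the cube $S(L)$, let $\xi'_i$ be the elements attached to $L$, and put $h=c(L)-|A|$. The element $\prod_{i\notin A}(\ep-\xi_i')$ takes the value $\ep^h$ at $\bk$. It vanishes at the other points of $S_\bk$, because they have smaller size. Applying it to $u$ gives $\ep^hg_\bk\in\Lambda(L(\bk))$, so $c\le h$. By Lemma \ref{cyclic}, $\ep^cg_{\bk,L}\notin\ep\Lambda(L)$.

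By duality the image of $\tF_{\lambda,\bk}$ has the same composition factors. By Proposition \ref{key}(3) and (J), $\Hom(P(L),\cO^{\le j})$ equals $\Hom(P(L),\cO)$ if $j(L)\le j$, and is zero otherwise. This gives the composition factors of $\tF_{\lambda,\bk}(\cO^{\le j})$. They determine the submodule, since $\nabla(\bk)$ is multiplicity-free. Finally, every non-zero submodule contains $L(\bk)$, and $j(L(\bk))=v(\bk)+c$.

(4) The dual of the composite is $\Delta(\bk)\to\Delta(\bm)\to M$. The module $L(\bk)$ occurs once in $\Delta(\bm)$, so the composite is non-zero exactly when $L(\bk)$ occurs in the image of $\widetilde F_\bm$. By (3) this means $S_\bm\subset S_\bk$. Every homomorphism $\Delta(\bk)\to M$ is killed by all $\xi_i$. By Lemma \ref{cyclic} and \eqref{socle}, it is therefore a multiple of $\widetilde F_\bk$.
\end{proof}

\begin{example}
Take $(SU(5,5),SO^*(10))$, $\lambda=0$ and $\bk=(2,2,1,1,1)$. Then $t=(4,3,0,-1,-2)$. The cups $(1,4),(2,3)$ and the caps $(1,2),(3,4)$ form one circle, so $c_\bk=1$ and $\bk^\circ=(1,1,1,0,0)$. From \eqref{C} we get $v(\bk)=1$, so \eqref{inner} has a double pole. The operator $\tF_{0,\bk}$ has order $7$ and normal order $3$, and it vanishes on $\cO^{\le1}$. Its image is $L(\bk)$, while $\nabla(\bk)$ has length $2$.
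\end{example}

\subsection{Results on restriction of $\cO_\lambda(D)$ to subgroups}

Call $L$ and $L'$ \emph{adjacent} if $\Ext^1(L,L')\ne0$. In Cases 2--4 this relation is given by Theorem \ref{KL}; in Case 3 one pair of factors is adjacent and the other pair is equal.

\begin{theorem}\label{thmB}
Let $\lambda\in\C$. Let $L$ be irreducible with $S(L)\ne\emptyset$, and let $\bk$ be the element of $S(L)$ of largest size, so that $j(L)=v(\bk)+\ell_\bk(L)+c(L)$.
\begin{enumerate}
\item $[X_j:L]=2^{c(L)}$ if $j=j(L)$, and $[X_j:L]=0$ otherwise.
\item $\dim\Hom_{\fg_1}(X_j,L)\le1$. Equality holds if and only if $j=j(L)$ and no $L'$ adjacent to $L$ has $S(L')\supsetneq S(L)$.
\item The algebra $\operatorname{End}_{\fg_1}(\cO^{\le j}/\cO^{\le i})$ is commutative for all $-1\le i<j$.
\item Let $\Gamma$ run over the classes of the equivalence relation on $\Z_{++}^r$ generated by the sets $S(L)$. Then $\cO=\bigoplus_\Gamma\cO_\Gamma$, where $\cO_\Gamma$ is an indecomposable $\fg_1$-module filtered by the $\nabla(\bm)$, $\bm\in\Gamma$.
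\end{enumerate}
\end{theorem}

Theorems 3.15 and 4.16 of \cite{N4} amount to the value of $j(L(\bk))$ for the partitions treated there. Parts (2) and (3) are forms of Kobayashi's multiplicity-free theorem \cite{K1} that remain valid without unitarity. For (2) we need one more lemma.

\begin{lemma}\label{arrow}
Let $L,L'$ be adjacent, with $\emptyset\ne S(L)\subsetneq S(L')$. There are maps $\phi\colon P_R(L)\to P_R(L')$ and $\psi\colon P_R(L')\to P_R(L)$ such that $g_{\bk,L}\psi\phi\in\ep R^\times g_{\bk,L}$ for every $\bk\in S(L)$.
\end{lemma}

\begin{proof}
We begin with a remark on a multiplicity-free generalized Verma module with composition factors $L_0,L_1$. Suppose that $L_1$ lies in the Jantzen layer next after $L_0$, and that every submodule having $L_0$ as a factor also has $L_1$. Then $g_{L_0}\psi=g_{L_1}$ for some $\psi$, and dually $g^\vee_{L_1}\phi=g^\vee_{L_0}$ for some $\phi$. By \eqref{w}, $g_{L_1}\phi=\ep g_{L_0}$ up to a unit. So both composites act on this module by $\ep$ times a unit.

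In Case 1 we have $S(L)=\{\bm\}$, and $L'$ is an irreducible generalized Verma module, which is the socle of $\Delta(\bm)$. By Theorem \ref{FK} for the simple factors of $\mathfrak{so}(2,n')$, the module $\Delta(\bm)$ has at most three layers, the first being $L(\bm)$ and the last $L'$. If there are three, then $\Ext^1(L(\bm),L')=\Hom(\rad\Delta(\bm),L')=0$. So $L$ lies in the last layer but one, and the remark applies.

In the other cases it suffices to treat $L[t]$ and $L[s]$, where $s$ is obtained by reversing one cup of $t$. Apply the remark to $\Delta[s]$, and let $y\in\operatorname{End}P_R[t]$ be the resulting composite. As a function on $\Fl(t)$, it has valuation $1$ at $s$ and vanishes outside $I=\Fl(s)\cap\Fl(t)$. We show that it has valuation $1$ on all of $I$.

For a set $A$ of cups of $t$, let $\xi_A$ be the product of the elements of Lemma \ref{level}(2) attached to their right ends. We claim that the $\xi_A$ span $\operatorname{End}P_R[t]$. Suppose an endomorphism $y'$ vanishes at all weights with a larger sum of entries than a given $s'\in\Fl(t)$. Then it maps $P_R[t]$ into the part of the Verma flag formed by the remaining weights. On that part $g^\vee_{s'}$ factors through $\iota_{s'}$. Hence $y'(s')\in\ep^{\ell_{s'}(L[t])}R$. By Lemma \ref{level}(1), we can remove this value by subtracting a multiple of $\xi_A$, where $A$ is the set of cups reversed in $s'$. Descending induction proves the claim.

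Since $t\notin I$, we have $y(t)=0$. So $y/\ep$ modulo $\ep$ is a non-zero linear function on the cube $\Fl(t)$, and is non-zero on at least half of its vertices. On the other hand $I$ is a proper affine subspace of this cube over $\Z/2\Z$, so it contains at most half of them. Hence the function is non-zero on all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) follows from Proposition \ref{key}(3) and (J). Consequently, for $X=\cO^{\le j}/\cO^{\le i}$, the $Z$-module $\Hom(P(L),X)$ is zero or isomorphic to $\Hom(P(L),M)$, which is cyclic by Lemma \ref{cyclic}. The algebra $\operatorname{End}_{\fg_1}(X)$ acts faithfully and $Z$-linearly on these modules as $L$ varies. This proves (3).

(4) The projection of $M_Q$ onto $\bigoplus_{\bm\in\Gamma}\Delta_Q(\bm)$ acts on each $\Lambda(L)$ by $0$ or $1$. So it preserves $M_R$, and $M=\bigoplus M_\Gamma$. Now take any direct decomposition of $M_\Gamma$. The summands have Verma flags, which partition $\Gamma$. Each $\Hom(P(L),M)$ is indecomposable over $Z$, so each $S(L)$ belongs to a single summand. Hence $M_\Gamma$ is indecomposable. Taking duals gives (4).

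(2) We may assume $j=j(L)$. Identify $\Hom(P(L),X_j)$ with $\Hom(P(L),M)$. The dimension of $\Hom(X_j,L)$ is the codimension of the subspace
\[ \Hom(P(L),\rad X_j)=\sum_{L'\text{ adjacent to }L}\Hom(P(L'),X_j)\circ\Hom(P(L),P(L')). \]
This subspace contains the images of all $\xi_i$. So the codimension is at most $1$, and it is $0$ exactly when the subspace contains a generator.

Suppose it does. Then there are an adjacent $L'$ with $j(L')=j$ and a map $\phi\colon P_R(L)\to P_R(L')$ with $\Lambda(L')\phi=\Lambda(L)$. Thus $S(L)\subset S(L')$. Assume that these sets are equal. Then $g_{\bk,L'}\phi$ is a unit times $g_{\bk,L}$ by (T). Also $j(L)=j(L')$ gives $\ell_\bk(L)=\ell_\bk(L')$, so $g^\vee_{\bk,L'}\phi$ is a unit times $g^\vee_{\bk,L}$. The first relation says that every submodule of $\Delta(\bk)$ having $L'$ as a factor also has $L$. By duality the second says the converse. So the images of $P(L)$ and $P(L')$ in $\Delta(\bk)$ coincide, and $L\simeq L'$. This is impossible, since there are no self-extensions. Hence $S(L)\subsetneq S(L')$.

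Conversely, let $L'$ be adjacent to $L$ with $S(L)\subsetneq S(L')$, and take $\phi,\psi$ from Lemma \ref{arrow}. Write $u_{L'}\phi=\beta u_L$ and $u_L\psi=\beta'u_{L'}$ with $\beta,\beta'\in Z$. Then $\beta(\bk)\beta'(\bk)$ has valuation $1$. The element $\beta'$ vanishes on $S(L')\setminus S(L)$, so it is not a unit, and $\beta'(\bk)\in\ep R$. Therefore $\beta$ is a unit. Moreover $u_L\psi\notin\ep\Lambda(L')$, since otherwise the same argument applied to $\ep^{-1}u_L\psi$ would give $\beta'(\bk)\in\ep^2R$.

So both $u_{L'}\phi$ and $u_L\psi$ are non-zero modulo $\ep$. Since the $M^i$ are submodules, this gives $j(L)\ge j(L')$ and $j(L')\ge j(L)$. The class of $u_{L'}\phi$ is then a generator lying in $\Hom(P(L),\rad X_j)$. This completes the proof.
\end{proof}

\end{document}
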